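# Throughput maximization with commitment: a proof without a charging scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Eberle, Megow, Schewior and Stein bounded the competitive ratio of their region algorithm for online throughput maximization, with and without commitment. We derive their upper bounds from two short lemmas: one integrates a volume bound over job sizes, and the other sums a geometric series. The proof also reduces the dependence on $1/(\varepsilon-\delta)$ to an additive logarithm. An equally short argument shows that a variant of the algorithm is $O(1/\varepsilon)$-competitive under $\delta$-commitment for every $\delta\le\varepsilon$. This is optimal for deterministic algorithms, whereas the best previous bound diverges as $\delta\to\varepsilon$.

## 1. Introduction

Finitely many jobs arrive online at one preemptive machine. Job $j$ is revealed at its release date $r_j$, with a size $p_j>0$ and a deadline $d_j\ge r_j+(1+\varepsilon)p_j$. The slack $\varepsilon$ is known, and as in [1] we take $0<\varepsilon\le1$. An algorithm is *$c$-competitive* if it always completes at least $\mathrm{OPT}/c$ jobs on time, where $\mathrm{OPT}$ is the offline maximum. There are three models.

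- **No commitment.** Any job may be abandoned.
- **Commitment upon admission.** Every job that is started must complete on time.
- **$\delta$-commitment.** By time $d_j-(1+\delta)p_j$, the algorithm must either reject $j$ or guarantee to complete it on time.

### Previous results

The main results of Chen et al. [1, Theorems 1 and 2] say that their *region algorithm*, with suitable parameters, has competitive ratio
$$\Theta(1/\varepsilon),\qquad O(1/\varepsilon^2),\qquad O\!\left(\frac{\varepsilon}{(\varepsilon-\delta)\delta^2}\right)$$
in these three models. They also prove that every deterministic algorithm has ratio $\Omega(1/\varepsilon)$. Their analysis moves charges forward and downward in an "interruption tree" by a nested induction. Without commitment, it also needs a sequence of transformations of a minimal counterexample.

The simplest analysis we know of is due to Eberle, Megow and Schewior [2]. They replace the tree charging by a general lemma on algorithms with an admission threshold. That lemma is still proved by charging. Missed jobs are assigned to time intervals, the excess is passed to later intervals, and an induction shows that the jobs passed on remain above the threshold.

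The same paper has the best previous bounds with commitment. Its more elaborate *blocking algorithm* has ratio $O(1/\varepsilon)$ for commitment upon admission and $O(1/(\varepsilon-\delta))$ for $\delta$-commitment, even on unrelated machines. Without commitment, Eberle [3] obtains $O(1/\varepsilon)$ for weighted jobs.

### What is new

The region algorithm has parameters $\alpha\ge1$, $0<\beta<1$ and $0<\delta<\varepsilon$. Put
$$
\Lambda=\frac\alpha\beta+3+2\ln\frac{\alpha}{\beta(\varepsilon-\delta)}\;\le\;\frac{3\alpha}{\beta}+\frac{2}{\varepsilon-\delta}. \tag{1}
$$
The inequality follows from $\ln z\le z-1$, applied to $\alpha/\beta$ and to $1/(\varepsilon-\delta)$. We prove the main results of [1] in the following sharper form.

**Theorem 1.** The region algorithm has these guarantees.

**(a) No commitment.** For $\alpha=1$, $\beta=\varepsilon/4$ and $\delta=\varepsilon/2$, its ratio is at most $48/\varepsilon$. Every deterministic algorithm has ratio at least $1/(40\varepsilon)$.

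**(b) $\delta$-commitment.** For $\alpha=8/\delta$ and $\beta=\delta/4$, it completes every admitted job on time. Its ratio is at most
$$\Lambda=O\!\left(\frac1{\delta^2}+\log\frac1{\varepsilon-\delta}\right),\qquad\text{and in particular at most}\qquad \frac{98\,\varepsilon}{(\varepsilon-\delta)\delta^2}.$$

**(c) Commitment upon admission.** It completes every admitted job on time and has ratio $O(1/\varepsilon^2)$ for $\beta=\varepsilon/8$ and each of these choices:

- $\alpha=16/\varepsilon$ and $\delta=\varepsilon/2$;
- $\alpha=4/\varepsilon$ and $\delta=\varepsilon/2$, provided $\varepsilon\le5-\sqrt{17}\approx0.877$;
- $\alpha=4/\varepsilon$ and $\delta=2\varepsilon/3$.

Part (c) lists three choices because of a small slip in [1]. The proof there uses the first choice, while the statement prints the second with no restriction on $\varepsilon$. The appendix shows that the restriction is necessary. The third choice keeps the printed $\alpha$ and $\beta$ for all $\varepsilon\le1$.

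The main simplification is that we never assign missed jobs to admitted jobs or to time intervals. We bound the *total size* of the missed jobs below each size $v$, and integrate over $v$. This removes the charging procedure and its inductive invariant. A double count replaces the minimal counterexample.

Our second result removes the dependence on $\delta$ altogether.

**Theorem 2.** One deterministic algorithm is $(60/\varepsilon+9)$-competitive in all three models, for every $0<\delta\le\varepsilon$.

To our knowledge, the logarithmic bound in Theorem 1(b) is new, and so is Theorem 2 for $\delta$ close or equal to $\varepsilon$. The proofs use no outside results.

The region algorithm and the lower-bound construction are from [1]. Treating one level of jobs at a time is a standard idea, used for densities in [3]. The algorithm for Theorem 2 borrows from [2] the use of a short, strict blocking period together with a long, mild one. Its analysis uses prices on time, as in the dual-fitting analyses of [4, 5].

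## 2. The region algorithm

We describe the algorithm of [1] with a stack. A job $x$ is *available* at time $t$ if it has not yet been admitted and $t$ lies in
$$A_x=[r_x,\;d_x-(1+\delta)p_x].$$
This interval has length at least $(\varepsilon-\delta)p_x$.

- **Timers.** When job $j$ is admitted, at time $a_j$, it is pushed on the stack with a timer of length $\alpha p_j$. Only the timer of the top job runs. The job is popped when its timer expires, at time $b_j$.
- **Admission.** After the releases and the pop (if any) occurring at a given time, consider a shortest available job $x$. Admit it if the stack is empty or if $p_x<\beta p_k$, where $k$ is the top job.
- **Processing.** Always run a shortest admitted unfinished job.

In the commitment models, the algorithm commits to a job when it admits it.

The *region* $R_j$ is the set of times at which $j$ is on top. Regions are disjoint, and $|R_j|=\alpha p_j$. Pausing the lower timers is exactly the splitting and delaying of regions in [1].

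We use three facts.

**(F1)** Each job on the stack is smaller than $\beta$ times the job directly below it. This is the admission rule.

**(F2)** If $x$ is never admitted, then at every time in $A_x$ there is a top job $k$, and $\beta p_k\le p_x$. Indeed, this holds after each admission test during $A_x$, whatever its outcome. There is a test at $r_x$, and the top does not change between tests.

**(F3)** Every admitted unfinished job is on the stack. Otherwise, consider the first job $k$ popped while unfinished. By (F1) it was the shortest admitted unfinished job throughout $R_k$. So it ran for $\alpha p_k\ge p_k$ time units, a contradiction.

## 3. Proof of Theorem 1

Let $J$ be the set of admitted jobs. Let $X$ be the set of jobs that are never admitted but are completed on time by a fixed optimal schedule. Then $\mathrm{OPT}\le|J|+|X|$.

### Enough jobs are admitted

**Lemma 3.** $\mathrm{OPT}\le\Lambda|J|$.

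*Proof.* Let $V(v)$ be the total size of the jobs in $X$ of size at most $v$. Since $\int_p^\infty p\,v^{-2}\,dv=1$,
$$|X|=\int_0^\infty \frac{V(v)}{v^2}\,dv .$$

Fix $v$, and let $U$ be the union of the regions $R_j$ with $\beta p_j\le v$. By (F2), for each $x\in X$ with $p_x\le v$, the interval $A_x$ lies in one connected component $I$ of $U$. In particular $p_x\le |I|/(\varepsilon-\delta)$.

The deadline $d_x$ is at most $2p_x$ after the end of $I$. So the optimal schedule runs all such jobs belonging to $I$ within one interval of length $f(|I|)$, where
$$f(L)=L+2\min\Big\{v,\frac{L}{\varepsilon-\delta}\Big\}.$$

Each component $I$ is a union of *whole* regions, because $\beta p_j\le v$ implies $[a_j,b_j)\subseteq U$ by (F1). Since $f(L+L')\le f(L)+f(L')$, we get
$$V(v)\le\sum_I f(|I|)\le\sum_{j\in J:\ \beta p_j\le v}\Big(\alpha p_j+2\min\Big\{v,\frac{\alpha p_j}{\varepsilon-\delta}\Big\}\Big).$$

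Divide by $v^2$ and integrate. Each $j\in J$ contributes
$$\int_{\beta p_j}^\infty\Big(\alpha p_j+2\min\Big\{v,\frac{\alpha p_j}{\varepsilon-\delta}\Big\}\Big)\frac{dv}{v^2}
=\frac\alpha\beta+2\ln\frac{\alpha}{\beta(\varepsilon-\delta)}+2=\Lambda-1. \qquad\blacksquare$$

### Enough admitted jobs finish

Call an admitted job *late* if it misses its deadline.

**Lemma 4.** At most $\frac{\beta}{(1-\beta)\delta}|J|$ jobs are late. No job is late if
$$\frac{1+\delta}{\alpha}+\frac{\beta}{1-\beta}\le\delta. \tag{2}$$

*Proof.* Let $j$ be late. Then it is unfinished at time $D=a_j+(1+\delta)p_j\le d_j$. Let $H_j$ be the set of jobs pushed anywhere above $j$ before time $D$. By (F1) and (F3), throughout $[a_j,D)$ the machine runs $j$ or a job of $H_j$. Hence
$$\sum_{k\in H_j}\frac{p_k}{p_j}>\delta. \tag{3}$$

Sum (3) over all late $j$. For fixed $k$, the jobs $j$ with $k\in H_j$ all lie below $k$ on the stack at time $a_k$. By (F1), $k$ therefore contributes at most $\beta+\beta^2+\dots=\beta/(1-\beta)$ in total. This proves the first claim.

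For the second claim, split $H_j$ in two. The jobs popped by time $D$ have disjoint regions inside $[a_j,D)$, so their total size is at most $(1+\delta)p_j/\alpha$. The others are on the stack above $j$ at time $D$, so their total size is at most $\beta p_j/(1-\beta)$. Thus (2) contradicts (3). $\blacksquare$

### Substituting the parameters

**(a)** By Lemma 4, at most a fraction $2/(4-\varepsilon)\le2/3$ of the admitted jobs are late. By (1), $\Lambda\le16/\varepsilon$. So the ratio is at most $\frac{4-\varepsilon}{2-\varepsilon}\Lambda\le48/\varepsilon$. As $\varepsilon\to0$, the first expression is $(8+o(1))/\varepsilon$.

**(b)** The left side of (2) is at most $\delta/4+\delta/3$, so no job is late. By (1), the ratio is at most
$$\Lambda\le\frac{96}{\delta^2}+\frac2{\varepsilon-\delta}\le\frac{98\,\varepsilon}{(\varepsilon-\delta)\delta^2}.$$

**(c)** In all three cases (1) gives $\Lambda=O(1/\varepsilon^2)$. The first choice is (b) with $\delta=\varepsilon/2$. For $\alpha=4/\varepsilon$, condition (2) reads
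$$\frac{1+\delta}4+\frac1{8-\varepsilon}\le\frac\delta\varepsilon .$$
For $\delta=\varepsilon/2$ this says $(2-\varepsilon)(8-\varepsilon)\ge8$, that is, $\varepsilon\le5-\sqrt{17}$. For $\delta=2\varepsilon/3$ it holds because $5/12+1/7<2/3$.

This proves all the upper bounds.

### The lower bound in (a)

For completeness, here is the adversary of [1] in compact form. The claim is trivial for $\varepsilon>1/20$. Let $\varepsilon\le1/20$ and $N=\lfloor1/(10\varepsilon)\rfloor$. Every job will have $d_j=r_j+(1+\varepsilon)p_j$.

Start with a job of size 1. Call a job of size $p$, released at time $r$, *pursued* if the algorithm has run it for at least $(1/2-\varepsilon)p$ by time $r+p/2$.

- If it is pursued, release a job of size $4\varepsilon p$ at time $r+p/2$.
- If not, it cannot finish on time. Release another job of size $p$ at its deadline.

Stop as soon as $N$ jobs have been pursued, or $N$ jobs of the same size have not been pursued.

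There are at most $N$ jobs of each size, and $N(1+\varepsilon)4\varepsilon p\le p/2$. So the windows of all jobs of size $4\varepsilon p$ lie inside the window of the pursued job of size $p$. Pursuing one of them takes time at least $(1/2-\varepsilon)4\varepsilon p>\varepsilon p$, which makes the larger job miss its deadline. Hence only the last pursued job can finish on time.

If $N$ jobs have the same size, the optimum completes them all, since their windows are disjoint. Otherwise, take every second pursued job and run these shortest first. A job of size $p$ then waits at most $p\sum_{i\ge1}(16\varepsilon^2)^i\le\varepsilon p$, so all of them finish on time. In both cases $\mathrm{OPT}\ge N/2\ge1/(40\varepsilon)$. This completes the proof of Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

This section is independent of Section 3. The logarithm in Lemma 3 arises because a small job blocks all larger jobs, however large they are. We now let a job block only a bounded range of sizes.

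### The algorithm

Let $K=6/\varepsilon$. A job $x$ not yet admitted is *available* during $[r_x,\,d_x-(1+\varepsilon)p_x]$. This interval may be a single point.

A job $j$ admitted at time $a_j$ gets a timer of length $Kp_j$. It is *open* during $[a_j,b_j)$, where $b_j$ is the time at which its timer expires. Only the timer of the smallest open job runs, and $R_j$ is the set of times at which $j$'s timer runs. The job is *young* during $[a_j,a_j+2p_j)$. Young jobs are open, since $K\ge2$.

An admitted job $j$ *blocks* a job $x$ at a given time if

1. $j$ is young and $1/K\le p_x/p_j\le K$, or
2. $j$ is open and $1/2\le p_x/p_j\le2$.

Whenever an available job is unblocked, admit it and commit to it, one job at a time. It suffices to check when a job is released or stops being young or open. Always run a shortest admitted unfinished job, breaking ties by order of admission.

Each commitment is made no later than the job's start, and no later than $d_j-(1+\varepsilon)p_j$. The next lemma therefore shows that the algorithm is valid in all three models.

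**Lemma 5.** Every admitted job $j$ finishes by $D=a_j+(1+\varepsilon)p_j\le d_j$.

*Proof.* Use induction in order of priority, so that jobs of higher priority than $j$ run only while young. If such a job $k$ runs during $[a_j,D)$, then $j$ and $k$ are young at the same time. Rule 1, applied to whichever was admitted later, gives $p_k<p_j/K$.

Each such $k$ is open at $a_j$, or is open at $D$, or has $R_k\subseteq[a_j,D)$. By rule 2, jobs open at the same time differ in size by factors greater than 2. So the first two groups each have total size at most $2p_j/K$. The sets $R_k$ are disjoint and $|R_k|=Kp_k$, so the third group has total size at most $(D-a_j)/K\le2p_j/K$.

Thus $j$ waits at most $6p_j/K=\varepsilon p_j$ during $[a_j,D)$. $\blacksquare$

**Lemma 6.** If $J$ is the set of admitted jobs, then $\mathrm{OPT}\le(10K+9)|J|$.

*Proof.* For $j\in J$, define a function of time by
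$$y_j=\frac1{p_j}\Big(K\cdot\mathbf 1_{[a_j,\,a_j+4p_j)}+\mathbf 1_{[a_j,\,a_j+4Kp_j)}+2\cdot\mathbf 1_{R_j}+2\cdot\mathbf 1_{[b_j,\,b_j+4p_j)}\Big),$$
and let $y=\sum_{j\in J}y_j$. Then $\int y=(10K+8)|J|$. We claim that every job $x\notin J$ satisfies
$$y(t)\ge1/p_x\qquad\text{for all }t\in[r_x,d_x). \tag{4}$$
This suffices. For each $x\notin J$ completed by the optimum, $y$ integrates to at least 1 over the times at which $x$ runs, and these sets of times are disjoint.

To prove (4), let $s=\min\{t,\,d_x-(1+\varepsilon)p_x\}$, so that $s\le t\le s+2p_x$. Job $x$ is available at time $s$, so some job $j$ blocks it then.

*Rule 1 applies.* Then $a_j\le t<a_j+4\max\{p_j,p_x\}$.

- If $p_x\le p_j$, the first term of $y_j(t)$ is $K/p_j\ge1/p_x$.
- If $p_j<p_x\le Kp_j$, the second term is $1/p_j\ge1/p_x$.

*Rule 2 applies.*

- If $t<b_j$, then $t\in R_k$ for some $k$ with $p_k\le p_j\le2p_x$. The third term of $y_k(t)$ is $2/p_k\ge1/p_x$.
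- Otherwise $b_j\le t<b_j+2p_x\le b_j+4p_j$. The fourth term of $y_j(t)$ is $2/p_j\ge1/p_x$. $\blacksquare$

Lemmas 5 and 6 prove Theorem 2. By Theorem 1(a), the optimal deterministic ratio under $\delta$-commitment is therefore $\Theta(1/\varepsilon)$, uniformly in $0<\delta\le\varepsilon$.

This does not conflict with the impossibility of commitment *upon arrival* [1]. Even when $\delta=\varepsilon$, the decision on a job with more than the minimum slack may be postponed.

**Unrelated machines.** The proof also covers the setting of [2], where $x$ has size $p_{ix}$ on machine $i$ and $d_x-r_x\ge(1+\varepsilon)p_{ix}$ whenever $p_{ix}$ is finite. Run one copy of the algorithm per machine, admitting each job at most once. Lemma 5 holds on each machine. A job that is never admitted satisfies (4) on every eligible machine, with that machine's sizes and prices. Summing over machines gives the same ratio $60/\varepsilon+9$.

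## Appendix: condition (2) is necessary

This appendix only justifies the restriction in the second choice of Theorem 1(c). We show that whenever (2) fails, the region algorithm can miss the deadline of an admitted job. In particular, the slightly weaker condition in [1, Theorem 4] should be replaced by (2).

Suppose (2) fails. Choose $0<q<\beta$ and $m\ge1$ such that $B=q+\dots+q^m$ satisfies $B+(1+\delta)/\alpha>\delta$.

Release a unit job at time $-\alpha$, so that it is on top until time 0. Release a unit job $j$ at time $\delta-\varepsilon$ with deadline $1+\delta$. It is admitted at time 0.

For small $\eta>0$, release a job of size $q^i$ at time $i\eta$, for $i=1,\dots,m$. From time $(m+1)\eta$ until time 2, release a job of size $\eta$ every $\alpha\eta$ time units. All jobs other than $j$ have distant deadlines. The small jobs are all admitted on release and have priority over $j$.

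If $j$ finishes at a time $C\le1+\delta$, then
$$C\ge1+B+\frac{C-(m+1)\eta}{\alpha}.$$
Since $\alpha\ge1$, this inequality remains true with $1+\delta$ in place of $C$. For small $\eta$, that contradicts the choice of $B$.

## References

[1] L. Chen, F. Eberle, N. Megow, K. Schewior and C. Stein. A general framework for handling commitment in online throughput maximization. arXiv:1811.08238, 2018. Also in IPCO 2019 and *Mathematical Programming*, 2020. Theorem numbers and comments refer to the November 2018 version.

[2] F. Eberle, N. Megow and K. Schewior. Online throughput maximization on unrelated machines: Commitment is no burden. *ACM Transactions on Algorithms* 19(1), Article 10, 2023. Preliminary version in ESA 2020. arXiv:1912.10769.

[3] F. Eberle. $O(1/\varepsilon)$ is the answer in online weighted throughput maximization. STACS 2024. arXiv:2310.16697.

[4] B. Lucier, I. Menache, J. Naor and J. Yaniv. Efficient online scheduling for deadline-sensitive jobs. SPAA 2013.

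[5] Y. Azar, I. Kalp-Shaltiel, B. Lucier, I. Menache, J. Naor and J. Yaniv. Truthful online scheduling with commitments. EC 2015. arXiv:1507.00773.
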